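\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title[Generalized exponents of $\theta$-groups]{Generalized exponents of $\theta$-groups and convex paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a subtraction-free formula for the generalized exponents attached to any automorphism of finite order of a simple Lie algebra. It covers the adjoint representations, the symmetric pairs and all of Vinberg's $\theta$-groups, including the exceptional ones, for every rank and highest weight. The formula counts paths in the dominant chamber along which the Casimir eigenvalue is a convex function of the degree. The multiplicity of a step is one coefficient of a parabolic Kazhdan--Lusztig polynomial, and away from the walls it is $0$ or $1$ according to a closed rule. We show that, for a given automorphism, finitely many kinds of steps suffice. The applications include the Kronecker coefficients of three partitions with at most three rows.
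\end{abstract}

\maketitle

\section{Introduction}

Consider a simple complex Lie algebra $\g$, its simply connected group $G$, and an automorphism $\theta$ of finite order $m$. The eigenspaces of $\theta$ give a grading $\g=\bigoplus_{j\in\Z/m}\g_j$, and the connected group $G_0=G^\theta$ acting on $\g_1$ is called a $\theta$-group. Vinberg \cite{Vin} proved that $\C[\g_1]\simeq\C[\g_1]^{G_0}\otimes H$ for a graded $G_0$-module $H$, the harmonics. The cases $m=1$ and $m=2$ are due to Kostant \cite{Kos} and to Kostant and Rallis \cite{KR}. The graded multiplicities $K^\theta_\lambda(t)$ of the irreducible $G_0$-modules $V(\lambda)$ in $H$ are the \emph{generalized exponents} of $\theta$.

For $\theta=\mathrm{id}$, these are Lusztig's $t$-analogues $K_{\lambda,0}(t)$ of the zero weight multiplicities \cite{Hes}, and hence affine Kazhdan--Lusztig polynomials (see \cite{Lus83,NR}). In type $A$ they are computed by the charge of Lascoux and Sch\"utzenberger, which has a crystal form \cite{LLT}. Lecouvey and Lenart \cite{LL} proved that in type $C_n$ they are the generating functions of an explicit statistic on the King tableaux of weight zero. Jang and Kwon \cite{JK} carried this method over to the orthogonal types. Choi, Kim and Lee \cite{CKL} treated nonzero weights in type $C$, and spin weights in type $B$.

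For $\theta\neq\mathrm{id}$, alternating formulas of Hesselink type appear in \cite{WW,MB,KW}. Positive formulas were found by Frohmader \cite{Fro} for the pairs $(GL_n,O_n)$ and $(GL_{2n},Sp_{2n})$, by Heaton \cite{Hea} for cyclic quivers with two-dimensional vertices, and by Frohmader and Heaton \cite{FH} for cyclic quivers in the stable range. The tableau formulas of \cite{LL,JK,Fro,FH} all start from a Cauchy or Littlewood identity and a branching rule for a general linear group. This starting point is missing for most exceptional $\theta$-groups, such as $\mathrm{Spin}_{16}$ on a half-spin module or $SL_3^3$ on $\C^3\otimes\C^3\otimes\C^3$.

\bigskip

Our aim is a positive formula valid for every pair $(\g,\theta)$. A \emph{step} $e$ goes from a dominant weight $\mu$ of $G_0$ to a dominant weight $\nu$ and has a degree $d\geq1$. Its \emph{slope} is $(|\nu+\rho|^2-|\mu+\rho|^2)/2d$. We prove in Theorem~\ref{main} that
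\[
K^\theta_\lambda(t)=\sum c(e_1)\cdots c(e_k)\,t^{d_1+\cdots+d_k},
\]
where the sum is over the paths $(e_1,\ldots,e_k)$ from $0$ to $\lambda$ with positive and strictly increasing slopes. Here $c(e)\in\Z_{\geq0}$ is a specified coefficient of an antispherical Kazhdan--Lusztig polynomial. We then show that only finitely many pairs $(\nu-\mu,d)$ occur, and that $c(e)$ depends on $\mu$ only through finitely many linear inequalities (Theorem~\ref{finite}). So the generalized exponents of each $\theta$-group count lattice paths built from one finite list of steps. Outside a fixed neighborhood of the walls, $c(e)$ is $0$ or $1$ and is found by counting roots (Proposition~\ref{generic}).

Near the walls we have no counting rule for $c(e)$, and its nonnegativity rests on \cite{KT,LW}. In this respect the result is less explicit than the tableau formula of \cite{LL} in the case that the latter covers.

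Several ideas in the proof come from elsewhere. The decomposition by slopes is the Harder--Narasimhan recursion, as in \cite{Rei}. Moving a parameter and recording the jumps with Kazhdan--Lusztig polynomials is the method used for signature characters and Hodge filtrations \cite{Yee,ALTV,DV}; see also \cite{GN}. In the adjoint case, wall crossing was applied to the charge in \cite{Pat}, and the Kostka--Foulkes matrix was factored in another way in \cite{LPP}. Our operators on nonintegral weights are close to those of \cite{SSV}, and their relations are those of the monodromic Hecke algebra \cite{LY}.

\bigskip

Section~2 fixes the notation and states the formula. Section~3 describes the factorization by slopes and a one-parameter deformation of the character of $\C[\g_1]$. In Section~4 we compute the factors of this deformation with Demazure--Lusztig operators, and in Section~5 we deduce the formula. Section~6 contains the finiteness theorem. We give three applications in Section~7, and Section~8 discusses what is left open.

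\section{Generalized exponents}

\subsection{Background}
Let $P$ be the character lattice of a maximal torus of $G_0$. The Killing form of $\g$ induces a scalar product on $\mathfrak a=P\otimes\R$ which is rational on $P$. We write $R_{0,+}$ for a set of positive roots of $G_0$, $\rho$ for their half sum, $W_0$ for the Weyl group, $P_+$ for the set of dominant weights, and $\chi_\lambda$ for the character of $V(\lambda)$. Set $\A=\sum_{z\in W_0}(-1)^{\ell(z)}z$.

The graded character of $\C[\g_1]$ differs by a power of $1-t$ from
\[
S=\prod_{\gamma}\frac1{1-te^{-\gamma}}\,,
\]
where $\gamma$ runs over the nonzero weights of $\g_1$. Define $S_{\mu\nu}(t)$ by $\chi_\mu S=\sum_\nu S_{\mu\nu}\chi_\nu$. Vinberg's theorem gives
\begin{equation}\label{quot}
K^\theta_\lambda(t)=S_{0\lambda}(t)/S_{00}(t).
\end{equation}
This is a polynomial, since modules of covariants are finitely generated over the invariants.

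\subsection{The affine root system}
Extend the scalar product to $\widehat{\mathfrak a}=\mathfrak a\oplus\R\delta\oplus\R\Lambda$, where $\delta$ and $\Lambda$ are isotropic and orthogonal to $\mathfrak a$, and $(\delta,\Lambda)=1$. By \cite[Chapter~8]{Kac}, the nonzero weights of each $\g_j$ have multiplicity one, and
\[
R=\{\gamma+j\delta\mid j\in\Z,\ \gamma\text{ a nonzero weight of }\g_j\}
\]
is the set of real roots of an affine Kac--Moody algebra. We call $j$ the degree of $\gamma+j\delta$. The positive roots $R_+$ are the roots of positive degree together with $R_{0,+}$. Let $\alpha_0,\ldots,\alpha_l$ be the simple roots, $s_0,\ldots,s_l$ the simple reflections and $W$ the Weyl group. The $\alpha_i$ of degree zero, indexed by a set $J$, are the simple roots of $G_0$. Put $Q=\sum\Z\alpha_i$ and $Q_+=\sum\Z_{\geq0}\alpha_i$.

The \emph{level} of $X\in\widehat{\mathfrak a}$ is $(X,\delta)$. Assume that it is positive. Then $WX$ contains a unique dominant vector $X^\circ$, and the shortest $w$ with $wX^\circ=X$ has length
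\[
\ell(X)=\mathrm{card}\{\beta\in R_+\mid (X,\beta)<0\}.
\]
Let $R^X=\{\beta\in R\mid\langle X,\beta^\vee\rangle\in\Z\}$, which depends only on $X$ modulo $Q$. Its reflections generate a Coxeter group $W^X$ with positive roots $R^X_+=R^X\cap R_+$. The orbit $W^XX$ lies in $X+Q$. It contains a unique vector $X^\bullet$ which is dominant for $R^X_+$, and the stabilizer of $X^\bullet$ is a finite standard parabolic subgroup of $W^X$.

For $Y\in W^XX$, we denote by the lower case letter $y$ the \emph{longest} element of $W^X$ with $yX^\bullet=Y$. Up to a constant, its length in $W^X$ is
\[
\ell^X(Y)=\mathrm{card}\{\beta\in R^X_+\mid(Y,\beta)<0\}.
\]
If $y\leq x$ in the Bruhat order of $W^X$, the chain property \cite[Theorem~2.5.5]{BB} gives a sequence
\begin{equation}\label{chain}
Y=Z_0,\,Z_1,\ldots,Z_r=X,\qquad Z_k=s_{\beta_k}Z_{k-1},\quad\beta_k\in R^X_+,\quad(Z_{k-1},\beta_k)>0,
\end{equation}
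with $r=\ell^X(X)-\ell^X(Y)$. In particular $Y-X\in Q_+$ and $r\leq\ell(X)-\ell(Y)$.

We call $X$ \emph{admissible} if $X=\nu+\rho+d\delta+N\Lambda$ with $\nu\in P_+$, $d\in\Z$ and $N>0$. In this case $W_0$ is a standard parabolic subgroup of $W^X$. Every vector of $X+Q$ is either fixed by a reflection of $W_0$ or $W_0$-conjugate to a unique admissible vector. Moreover,
\begin{equation}\label{deg0}
(X+\beta,X+\beta)>(X,X)\qquad\text{for every nonzero $\beta\in Q_+$ of degree $0$.}
\end{equation}

Let $h_{y,x}(v)$ be the Kazhdan--Lusztig polynomials of $W^X$, normalized as in \cite{Soe}. Thus $h_{y,x}=0$ unless $y\leq x$, in which case its leading term is $v^{\ell^X(X)-\ell^X(Y)}$. Suppose that $X$ and $Y\in W^XX$ are admissible. Then $x$ and $y$ are minimal in their cosets $W_0x$ and $W_0y$. Also, $zy$ is the element attached to $zY$ for $z\in W_0$, because no root of degree zero is orthogonal to $Y$. The \emph{antispherical} polynomial is
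\begin{equation}\label{anti}
n_{y,x}(v)=\sum_{z\in W_0}(-v)^{\ell(z)}h_{zy,x}(v),
\end{equation}
see \cite[Proposition~3.4]{Soe}. We have $n_{x,x}=1$, and $n_{y,x}\in v\Z[v]$ for $y\neq x$. These polynomials have nonnegative coefficients for every Coxeter group and standard parabolic subgroup \cite{LW}; for Weyl groups of Kac--Moody algebras this was proved earlier in \cite{KT}.

\subsection{Convex paths}
\begin{definition}
A \emph{step} from $\mu$ to $\nu$ is a triple $e=(\mu,\nu,d)$ with $\mu,\nu\in P_+$ and $d\in\Z_{\geq1}$. Its degree is $d$ and its slope is
\[
\sigma(e)=\frac{|\nu+\rho|^2-|\mu+\rho|^2}{2d}\,.
\]
A \emph{path} is a finite sequence of steps, each starting where the previous one ends. Its degree is the sum of their degrees. It is \emph{convex} if the slopes strictly increase.
\end{definition}

\begin{definition}\label{defc}
Let $e=(\mu,\nu,d)$ have slope $N>0$, and put
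\[
X=\nu+\rho+N\Lambda,\qquad Y=\mu+\rho+d\delta+N\Lambda,
\]
so that $(X,X)=(Y,Y)$. Set $n_e=n_{y,x}$ if $Y\in W^XX$, and $n_e=0$ otherwise. The \emph{multiplicity} $c(e)\in\Z_{\geq0}$ is the coefficient of $v^{2d-\ell(X)+\ell(Y)}$ in $n_e(v)$.
\end{definition}

\begin{theorem}\label{main}
For any simple Lie algebra $\g$, any automorphism $\theta$ of finite order and any $\lambda\in P_+$, we have
\[
K^\theta_\lambda(t)=\sum_{\pi=(e_1,\ldots,e_k)}c(e_1)\cdots c(e_k)\,t^{\deg\pi},
\]
where $\pi$ runs over the convex paths from $0$ to $\lambda$ with positive slopes. For $\lambda=0$, the only such path is the empty one.
\end{theorem}

\begin{example}
Take $\g=\mathfrak{sl}_3$ and $G_0=SO_3$, so that $\g_1$ is the space of binary quartics. Rescale the form so that $P=\Z$ and $\rho=\frac12$. The roots are $\pm1+j\delta$ and $\pm2+(2j+1)\delta$. Consider the following steps.
\[
\begin{array}{l|ccc}
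e&\sigma(e)&\ell(Y)&\ell(X)\\\hline
(0,2,2)&3/2&0&3\\
(k,k+1,1),\ k\geq1&k+1&1&2\\
(k,k+2,1),\ k\geq0&2k+3&0&1
\end{array}
\]
In each case $x$ covers $y$, so $n_e=v$ and $c(e)=1$. A convex path from $0$ made of these steps uses the three kinds in the listed order, and it uses the second kind only after the first. The generating function of these paths, with $z$ recording $\lambda$, is
\[
\frac1{1-tz^2}\left(1+\frac{t^2z^2}{1-tz}\right)=\frac{1+t^3z^3}{(1-tz^2)(1-t^2z^2)}\,.
\]
This is the classical series of the covariants of a quartic modulo its invariants. By positivity, no other path contributes.
\end{example}

\section{Factorization by slopes}

Fix a commutative ring. Let $\Gamma$ be the group of matrices $A=I+\sum_{d\geq1}A_dt^d$ indexed by $P_+\times P_+$, where each $A_d$ has entries in this ring and finitely many nonzero entries in each column. For $e=(\mu,\nu,d)$, write $A(e)$ for the $(\mu,\nu)$ entry of $A_d$. A path from $\mu$ to $\nu$ of degree $d$ is said to \emph{subdivide} $e$. By induction on $d$, the equations
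\begin{equation}\label{HN}
A(e)=\sum_{\substack{(e_1,\ldots,e_k)\text{ convex,}\\ \text{subdividing }e}}\widehat A(e_1)\cdots\widehat A(e_k)
\end{equation}
define elements $\widehat A(e)$, finitely many of which are nonzero for given $\nu$ and $d$. For an interval $\Sigma\subset\R$, let $A_\Sigma\in\Gamma$ be obtained by keeping in \eqref{HN} only the paths whose slopes all lie in $\Sigma$. We use the abbreviations $A_{>N}$, $A_{\geq N}$ and so on. Cutting convex paths at the slope $N$ gives
\[
A=A_{\leq N}A_{>N}=A_{<N}A_{\geq N},\qquad A_{\geq N}=A_{\{N\}}A_{>N}.
\]
We say that $A$ \emph{has slopes in} $\Sigma$ if $A(e)=0$ whenever $\sigma(e)\notin\Sigma$.

\begin{lemma}\label{unique}
Let $A=BC$ in $\Gamma$. If $B$ has slopes $\leq N$ and $C$ has slopes $>N$, then $C=A_{>N}$. If $B$ has slopes $<N$ and $C$ has slopes $\geq N$, then $C=A_{\geq N}$.
\end{lemma}

\begin{proof}
The slope of a step is a weighted average of the slopes in any subdivision. So the matrices with slopes in $\Sigma$ form a subgroup, which contains $A_\Sigma$. The subgroups attached to disjoint intervals meet trivially.
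\end{proof}

Let $b$ be the largest length of a weight of $\g$. By the Weyl character formula,
\begin{equation}\label{klimyk}
S(\mu,\nu,d)=\sum_{z\in W_0}(-1)^{\ell(z)}\,[t^de^{\nu+\rho-z(\mu+\rho)}]\,S.
\end{equation}
Since $|\nu-\mu|\leq|\nu+\rho-z(\mu+\rho)|$, this vanishes unless $|\nu-\mu|\leq bd$. Hence the matrix $S=(S_{\mu\nu})$ lies in $\Gamma$. Induction in \eqref{HN} shows that
\begin{equation}\label{band}
\widehat S(\mu,\nu,d)\neq0\ \Longrightarrow\ |\nu-\mu|\leq bd.
\end{equation}

\begin{lemma}\label{row}
We have $K^\theta_\lambda(t)=(S_{>0})_{0\lambda}$.
\end{lemma}

\begin{proof}
For every nonzero $\nu\in P_+$ we have $|\nu+\rho|>|\rho|$. So a step from $0$ has slope $\geq0$, with equality only if it ends at $0$. Therefore $S_{0\lambda}=F(t)\,(S_{>0})_{0\lambda}$, where $F(t)=1+\sum_d\widehat S(0,0,d)t^d$. A nonempty path with positive slopes cannot return to $0$, so $F=S_{00}$. Now apply \eqref{quot}.
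\end{proof}

It remains to prove that $\widehat S(e)=c(e)$ when $\sigma(e)>0$. For this we deform $S$. Put $t=e^{-\delta}$ and
\[
\Pi=\prod_{\beta\in R,\ \deg\beta>0}\frac{1-e^{-\beta}}{1-ue^{-\beta}}\,.
\]
This series is $W_0$-invariant. As for $S$, multiplication by it defines a matrix $\Pi\in\Gamma$, with entries in $\Z[u]$.

\begin{lemma}\label{top}
For $e=(\mu,\nu,d)$, the polynomial $\widehat\Pi(e)$ has degree at most $d$ in $u$, and its coefficient of $u^d$ is $\widehat S(e)$.
\end{lemma}

\begin{proof}
The factor of $\Pi$ indexed by $\beta$ is $1+\sum_{k\geq1}(u^k-u^{k-1})e^{-k\beta}$. So $\Pi(e)$ has degree at most $d$. Only roots of degree one contribute to its coefficient of $u^d$, which is therefore $S(e)$. The lemma follows from \eqref{HN} by induction on $d$.
\end{proof}

\section{Demazure--Lusztig operators on nonintegral weights}

\subsection{The operators}
Let $\mathcal F$ be the group algebra of $\widehat{\mathfrak a}$ over $\Z[v^{\pm1}]$, and set $u=v^2$. For $Z\in\widehat{\mathfrak a}$ and $n=\lfloor\langle Z,\alpha_i^\vee\rangle\rfloor$, define
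\begin{equation}\label{Ti}
T_i\,e^Z=e^{s_iZ}\left(1+(1-u)\,e^{\alpha_i}\,\frac{1-e^{n\alpha_i}}{1-e^{\alpha_i}}\right),\qquad H_i=v^{-1}T_i.
\end{equation}
Every exponent $Z'$ on the right lies in $s_iZ+\Z\alpha_i$ and on the segment $[Z,s_iZ]$. Since $(\alpha_i,\alpha_i)>0$, it satisfies
\begin{equation}\label{shrink}
(Z',Z')\leq(Z,Z).
\end{equation}

Call $f\in\mathcal F$ \emph{$i$-integral} if all its exponents pair integrally with $\alpha_i^\vee$. For such $f$ we have
\begin{equation}\label{DL}
T_if=f-\frac{1-ue^{\alpha_i}}{1-e^{\alpha_i}}\,(f-s_if).
\end{equation}
These are the usual Demazure--Lusztig operators. They satisfy $(T_i-1)(T_i+u)=0$, and the braid relation for $i,j$ holds on elements which are both $i$- and $j$-integral \cite{Lus89}.

On $i$-integral elements, lowering $n$ by one in \eqref{Ti} replaces $T_i$ by $T_i+u-1=uT_i^{-1}$. Hence, if $f$ is $i$-integral and $a=\langle\eta,\alpha_i^\vee\rangle$ lies in $(-1,1)$, then
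\begin{equation}\label{shift}
H_i(e^\eta f)=\begin{cases}e^{s_i\eta}H_if&\text{if }a\geq0,\\ e^{s_i\eta}H_i^{-1}f&\text{if }a<0.\end{cases}
\end{equation}
It follows that $H_i^2e^Z=e^Z$ when $\langle Z,\alpha_i^\vee\rangle\notin\Z$. So $H_i$ is invertible on $\mathcal F$, and \eqref{shift} holds for any given $f\in\mathcal F$ once $|a|$ is small enough.

\begin{lemma}
The operators $H_i$ satisfy the braid relations on all of $\mathcal F$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_i,\alpha_j$ generate a finite root system $R'$, with Weyl group $W'$ and longest element $w'$. We apply to $e^Z$ the products attached to the two reduced words of $w'$. If $\eta$ is small and strictly dominant for $R'$, then by \eqref{shift}, replacing $Z$ with $Z+\eta$ multiplies both results by $e^{w'\eta}$. So we may assume that $\langle Z,\beta^\vee\rangle\notin\Z$ for all $\beta\in R'$.

Every alcove of $R'$ has a vertex in the root lattice. Thus $Z=Z'+\eta$, where $Z'$ is integral for $R'$ and $0<|\langle\eta,\beta^\vee\rangle|<1$ for all $\beta\in R'$. Let $z\in W'$ be such that $z^{-1}\eta$ is dominant for $R'$. On elements integral for $R'$ the operator $H_z$ is well defined, and we write $e^{Z'}=H_zg$. For $k\in\{i,j\}$, we have $\langle\eta,\alpha_k^\vee\rangle>0$ exactly when $s_kz>z$. So in both cases of \eqref{shift},
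\[
H_k(e^\eta H_zg)=e^{s_k\eta}H_{s_kz}g.
\]
Iterating, both products send $e^Z$ to $e^{w'\eta}H_{w'z}g$.
\end{proof}

\subsection{The polynomials $E_X$}
Let $X$ have positive level, and let $w=s_{i_r}\cdots s_{i_1}$ be a reduced word for the shortest element with $wX^\circ=X$. Define
\begin{gather*}
E_X=T_{i_r}\cdots T_{i_1}e^{X^\circ},\qquad M_X=v^{-\ell(X)}E_X,\\
E^+_X=u^rT_{i_r}^{-1}\cdots T_{i_1}^{-1}e^{X^\circ}.
\end{gather*}
Note that $E_{X+d\delta}=e^{d\delta}E_X$, and likewise for $E^+$. With $a=\langle X,\alpha_i^\vee\rangle$, we have
\begin{equation}\label{action}
H_iM_X=\begin{cases}M_{s_iX}&\text{if $a>0$ or $a\notin\Z$},\\ v^{-1}M_X&\text{if }a=0,\\ M_{s_iX}+(v^{-1}-v)M_X&\text{if }a\in\Z_{<0}.\end{cases}
\end{equation}
Indeed, for $a>0$ the element $s_iw$ is the shortest one for $s_iX$. For $a=0$ we have $s_iw=ws_j>w$, where $s_j$ fixes $X^\circ$, and $T_je^{X^\circ}=e^{X^\circ}$. For $a<0$ we use the quadratic relations, together with the fact that all exponents of $E_X$ lie in $X+Q$.

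\begin{lemma}\label{tri}
Every exponent $Z$ of $E_X$ satisfies $Z\in X+Q_+$ and $(Z,Z)\leq(X,X)$. The coefficient of $e^X$ in $E_X$ is $1$.
\end{lemma}

\begin{proof}
The inequality comes from \eqref{shrink}. By induction on $r$, the exponents lie in the convex hull $C$ of the points $w'X^\circ$ with $w'\leq w$. These points belong to $X+\sum\R_{\geq0}\alpha_i$. So the exponents lie in $X+Q_+$, and $X$ is an extreme point of $C$.

Write $E_X=T_iE_{X'}$ with $X'=s_iX$ and $i=i_r$. As $X$ is extreme, $e^X$ can arise only from the terms $e^{X'}$ and $e^X$ of $E_{X'}$. The second does not occur, since $X\notin X'+Q_+$. The first has coefficient $1$ by induction, and it contributes $1$ by \eqref{Ti}.
\end{proof}

Let $\Delta=\prod_{\beta\in R_+}(1-e^\beta)/(1-ue^\beta)$, expanded in the $e^{\alpha_i}$. For $f,g\in\mathcal F$, set $[f,g]=\CT(fg\Delta)$, where $\CT$ is the coefficient of $e^0$.

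\begin{lemma}\label{orth}
If $X$ has positive level and $(Y,Y)<(X,X)$, then $[e^{-Y},E_X]=0$.
\end{lemma}

\begin{proof}
We first check that $T_i$ is self-adjoint. Let $\Delta'$ be the product of the factors of $\Delta$ with $\beta\neq\alpha_i$; it is $s_i$-invariant. For $i$-integral $f$ and $g$, formula \eqref{DL} gives
\[
[T_if-f,g]=-\CT\big((f-s_if)\,g\,\Delta'\big),
\]
which is symmetric in $f$ and $g$. In general, it suffices to consider $e^{a\alpha_i/2}f$ and $e^{a'\alpha_i/2}g$ with $f,g$ $i$-integral and $a,a'\in[0,1)$. By \eqref{shift}, the two brackets to be compared vanish if $a\neq a'$. They equal $[T_if,g]$ and $[f,T_ig]$ if $a=a'$.

Hence $[e^{-Y},E_X]=[T_{i_1}\cdots T_{i_r}e^{-Y},e^{X^\circ}]$. By \eqref{shrink}, this is a combination of brackets $[e^{-Z},e^{X^\circ}]$ with $(Z,Z)<(X,X)$. Such a bracket vanishes unless $Z=X^\circ+\beta$ with $\beta\in Q_+$. But then $(X^\circ,\beta)\geq0$ and $(\beta,\beta)\geq0$, so $(Z,Z)\geq(X,X)$, a contradiction.
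\end{proof}

\begin{lemma}\label{pert}
If $X$ is admissible and $\epsilon>0$ is small enough, then
\[
E_{X-\epsilon\Lambda}=e^{-\epsilon\Lambda}E_X\qquad\text{and}\qquad E_{X+\epsilon\Lambda}=e^{\epsilon\Lambda}E_X^+.
\]
\end{lemma}

\begin{proof}
Put $\Lambda_k=s_{i_{k+1}}\cdots s_{i_r}\Lambda$ and $Z=X^\circ\pm\epsilon\Lambda_0$. The positive roots which are negative on $Z$ are orthogonal to $X^\circ$. So only the case $n=0$ of \eqref{Ti} occurs in the computation of $E_Z$, and $E_Z=e^Z$. Each $s_{i_k}$ is applied to a vector which pairs positively with $\alpha_{i_k}^\vee$, so \eqref{action} gives $E_{X\pm\epsilon\Lambda}=T_{i_r}\cdots T_{i_1}e^Z$.

The positive root $\beta_k=s_{i_r}\cdots s_{i_{k+1}}\alpha_{i_k}$ is negative on $X$. As $X$ is admissible, $\beta_k$ has positive degree. Hence $(\Lambda_{k-1},\alpha_{i_k})=-\deg\beta_k<0$. We conclude by applying \eqref{shift} with $\eta=\pm\epsilon\Lambda_{k-1}$ for $k=1,\ldots,r$.
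\end{proof}

\subsection{The factors of $\Pi$}
Fix $N>0$ and write $X_\nu=\nu+\rho+N\Lambda$. Define a matrix $G_N$ by
\[
\A(E_{X_\nu})=\sum_{\mu\in P_+,\ d\geq0}G_N(\mu,\nu,d)\,\A(e^{X_\mu+d\delta}).
\]
By Lemma~\ref{tri} and \eqref{deg0}, it lies in $\Gamma$. Define $G_N^+$ in the same way from $E^+_{X_\nu}$. By Lemma~\ref{pert}, for small $\epsilon$ a given column of $G_N$ agrees with that of $G_{N-\epsilon}$, and a given column of $G_N^+$ agrees with that of $G_{N+\epsilon}$.

\begin{proposition}\label{factor}
We have $\Pi_{\{N\}}=G_N^{-1}G_N^+$.
\end{proposition}

\begin{proof}
Let $e=(\mu,\nu,d)$, $X=X_\nu$ and $Y=X_\mu+d\delta$. Then
\[
(X,X)-(Y,Y)=2d\,(\sigma(e)-N).
\]
So $G_N$ has slopes $\geq N$, by Lemma~\ref{tri}.

Next we show that $\Pi G_N$ has slopes $\leq N$. Since $\A(e^Y)\Pi$ is antisymmetric under $W_0$,
\[
(\Pi G_N)(e)=\sum_Z\big([e^Z]\,\A(e^Y)\Pi\big)\big([e^Z]\,E_X\big)=[f,E_X],
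\]
where
\[
f=\A(e^{-Y})\prod_{\alpha\in R_{0,+}}\frac{1-ue^\alpha}{1-e^\alpha}
=e^{-d\delta-N\Lambda}\,\chi_\mu^*\;e^{-\rho}\prod_{\alpha\in R_{0,+}}(1-ue^\alpha).
\]
Here $\chi_\mu^*$ is the character of $V(\mu)^*$. The exponents of $e^{-\rho}\prod(1-ue^\alpha)$ lie in the convex hull of $-W_0\rho$. So $f$ is a finite combination of terms $e^{-Z}$ with $Z$ in the convex hull of $W_0Y$, and these satisfy $(Z,Z)\leq(Y,Y)$. If $\sigma(e)>N$, Lemma~\ref{orth} gives $[f,E_X]=0$.

Apply these two facts at the levels $N\pm\epsilon$, one column at a time. We find that $\Pi G_N$ has slopes $<N$, that $G_N^+$ has slopes $>N$, and that $\Pi G_N^+$ has slopes $\leq N$. By Lemma~\ref{unique}, $G_N^{-1}=\Pi_{\geq N}$ and $(G_N^+)^{-1}=\Pi_{>N}$. The proposition follows.
\end{proof}

\section{Generalized exponents via Kazhdan--Lusztig polynomials}

Let $X$ have positive level. The \emph{spherical module} of the Hecke algebra of $W^X$ attached to the orbit $W^XX$ has a basis $(m_Y)_{Y\in W^XX}$. The generator attached to a simple root $\beta$ of $R^X_+$ acts by the three formulas of \eqref{action}, with $\beta$ in place of $\alpha_i$. This module has a bar involution, which fixes $m_{X^\bullet}$ and is compatible with inverting $v$ and the generators. By \cite[Proposition~3.4]{Soe}, the element $\sum_Yh_{y,x}\,m_Y$ is bar-invariant.

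Map the spherical module linearly to $\mathcal F$ by $m_Y\mapsto M_Y$, and let $\overline M_Y$ be the image of $\overline{m_Y}$. Then
\begin{equation}\label{selfdual}
\sum_{Y\in W^XX}h_{y,x}(v)\,M_Y=\sum_{Y\in W^XX}h_{y,x}(v^{-1})\,\overline M_Y.
\end{equation}

\begin{lemma}\label{bar}
Let $Y$ have positive level and let $a=\langle Y,\alpha_i^\vee\rangle$. Then $H_i^{-1}\overline M_Y=\overline M_{s_iY}$ if $a>0$, and $H_i^{-1}\overline M_Y=v\overline M_Y$ if $a=0$. Consequently $\overline M_Y=v^{-\ell(Y)}E_Y^+$.
\end{lemma}

\begin{proof}
If $a\in\Z$, then $\alpha_i$ is a simple root of $R^Y_+$. By \eqref{action}, the map $m_Z\mapsto M_Z$ intertwines the corresponding generator with $H_i$, and the claim follows by applying the bar involution.

If $a\notin\Z$, then $s_iR^Y_+=R^{s_iY}_+$. So conjugation by $s_i$ is an isomorphism of Coxeter systems $W^Y\to W^{s_iY}$, and $m_Z\mapsto m_{s_iZ}$ commutes with the bar involutions. By \eqref{action}, $H_i^{-1}M_Z=M_{s_iZ}$ for all $Z\in W^YY$. This proves the claim in the second case.

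The last assertion follows by induction on $\ell(Y)$, starting from $\overline M_{Y^\circ}=e^{Y^\circ}$.
\end{proof}

For $N>0$, define matrices $B_N^\pm$ with slopes in $\{N\}$ by
\[
B_N^\pm(e)=v^{\ell(X)-\ell(Y)}\,n_e(v^{\pm1})\qquad(\sigma(e)=N),
\]
where $X$ and $Y$ are as in Definition~\ref{defc}. They lie in $\Gamma$, since only finitely many elements lie below $x$ in the Bruhat order.

\begin{proposition}\label{BB}
We have $B_N^+=\Pi_{\{N\}}B_N^-$.
\end{proposition}

\begin{proof}
For $i\in J$ and $i$-integral $f$, formula \eqref{DL} gives $(1-s_i)T_if=-u(1-s_i)f$. Hence $\A(H_i^{\pm1}f)=-v^{\pm1}\A(f)$. By \eqref{action} and Lemma~\ref{bar}, for admissible $Y$ and $z\in W_0$ we get
\[
\A(M_{zY})=(-v)^{\ell(z)}\A(M_Y),\qquad\A(\overline M_{zY})=(-v)^{-\ell(z)}\A(\overline M_Y).
\]
Suppose instead that $Y\in X_\nu+Q$ is fixed by a reflection of $W_0$. Then $\A(M_Y)=\A(\overline M_Y)=0$. Indeed, the same relations reduce this to the case where some $s_i$ with $i\in J$ fixes $Y$, and then both elements are killed by $v+v^{-1}$.

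Now apply $v^{\ell(X)}\A$ to \eqref{selfdual} with $X=X_\nu$. By \eqref{anti} and Lemma~\ref{bar},
\[
\sum_Yv^{\ell(X)-\ell(Y)}n_{y,x}(v)\,\A(E_Y)=\sum_Yv^{\ell(X)-\ell(Y)}n_{y,x}(v^{-1})\,\A(E_Y^+),
\]
where $Y$ runs over the admissible vectors of $W^XX$. If $n_{y,x}\neq0$ and $Y\neq X$, then $Y=X_\mu+d\delta$ with $d\geq1$, by \eqref{chain} and \eqref{deg0}. The step $(\mu,\nu,d)$ has slope $N$, since $(Y,Y)=(X,X)$. So the identity reads $G_NB_N^+=G_N^+B_N^-$, and we conclude by Proposition~\ref{factor}.
\end{proof}

\begin{theorem}\label{local}
For every step $e=(\mu,\nu,d)$ of positive slope, we have
\[
\deg n_e\leq2d-\ell(X)+\ell(Y)\qquad\text{and}\qquad\widehat S(e)=c(e).
\]
\end{theorem}

\begin{proof}
Let $N=\sigma(e)$. We prove by induction on $d$ that $B_N^+(e)$ has degree at most $2d$ in $v$, and that $B_N^-(e)$ has degree less than $2d$. The zero polynomial has degree $-\infty$. Proposition~\ref{BB} gives
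\[
B_N^+(e)-B_N^-(e)=\widehat\Pi(e)+\sum\widehat\Pi(e')\,B_N^-(e''),
\]
where the sum is over the subdivisions $(e',e'')$ of $e$ into two steps of slope $N$. By Lemma~\ref{top} and induction, this sum has degree less than $2d$. So the right side has degree at most $2d$, and its coefficient of $v^{2d}$ is $\widehat S(e)$.

Since $n_e\in v\Z[v]$, either both terms on the left vanish or $\deg B_N^-(e)<\deg B_N^+(e)$. This proves the two bounds. It also shows that the coefficient of $v^{2d}$ on the left is that of $B_N^+(e)$, namely $c(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemma~\ref{row} with Theorem~\ref{local}.
\end{proof}

\section{A finite list of steps}

We keep the notation of Definition~\ref{defc}, and begin with the steps that stay away from the walls.

\begin{proposition}\label{generic}
Let $e=(\mu,\nu,d)$ have positive slope, with $Y\in W^XX$. Write $Y-X=\mu-\nu+d\delta=\sum k_i\alpha_i$, and assume that $\langle\mu+\rho,\alpha_i^\vee\rangle>k_i$ for all $i\in J$. Then $c(e)=1$ if
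\[
y<x\qquad\text{and}\qquad2d=\big(\ell(X)-\ell(Y)\big)+\big(\ell^X(X)-\ell^X(Y)\big),
\]
and $c(e)=0$ otherwise.
\end{proposition}

\begin{proof}
If $z\in W_0$ is not the identity, then $s_iY-zY\in Q_+$ for some $i\in J$. The coefficient of $\alpha_i$ in $zY-X$ is therefore negative, so $zy\not\leq x$. Hence $n_e=h_{y,x}$. This is zero unless $y<x$, and in that case its leading term is $v^{\ell^X(X)-\ell^X(Y)}$. The degree bound of Theorem~\ref{local} shows that no other term can contribute to $c(e)$.
\end{proof}

\begin{lemma}\label{bound}
There is a constant $C$, depending only on $\theta$, such that every step with slope $N>0$ and $c(e)\neq0$ has degree $d\leq C(1+1/N)$.
\end{lemma}

\begin{proof}
As $n_e\neq0$, we have $y<x$ and a chain \eqref{chain}. By \eqref{anti}, $\deg n_e\leq r\leq\ell(X)-\ell(Y)$. Since $c(e)\neq0$, it follows that
\begin{equation}\label{dl}
d\leq\ell(X)-\ell(Y).
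\end{equation}

Send a vector $\zeta+k\delta+N\Lambda$, with $\zeta\in\mathfrak a$, to the point $\zeta/N$. Then $W$ acts on $\mathfrak a$ as an affine reflection group which does not depend on $N$. The function $\ell$ counts the hyperplanes which strictly separate a point from the fundamental alcove. Let $p$ be a special vertex of this alcove, and let $\overline W$ be the linear part of $W$. Put
\[
\xi=\frac{\nu+\rho}{N}-p,\qquad\eta=\frac{\mu+\rho}{N}-p.
\]
The hyperplanes of each direction are equally spaced, and one of them contains $p$. So there is a $\overline W$-invariant norm $F$ on $\mathfrak a$ such that $\ell(X)-F(\xi)$ and $\ell(Y)-F(\eta)$ are bounded by the number of directions in absolute value.

In \eqref{chain}, the point of $Z_{k-1}$ and the vertex $p$ lie weakly on the same side of the hyperplane of $\beta_k$. So the point of $Z_{k-1}$ lies between the point of $Z_k$ and its mirror image in the parallel hyperplane through $p$. Hence $\eta$ is in the convex hull of $\overline W\xi$. Let $\xi^+$ and $\eta^+$ be the conjugates of $\xi$ and $\eta$ in a fixed closed chamber of $\overline W$. Then $\xi^+-\eta^+$ is a nonnegative combination of the corresponding positive roots, so $(\eta^+,\xi^+-\eta^+)\geq0$. Using \eqref{band} and Theorem~\ref{local}, we get
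\[
|\xi^+-\eta^+|^2\leq|\xi|^2-|\eta|^2=\frac{2d-2(p,\nu-\mu)}{N}\leq\frac{2(1+b|p|)\,d}{N}\,.
\]
Since $F(\xi)-F(\eta)\leq F(\xi^+-\eta^+)$, the inequality \eqref{dl} gives $d\leq C_1\sqrt{d/N}+C_1$ for a constant $C_1$. Thus $d\leq2C_1$ or $d\leq4C_1^2/N$.
\end{proof}

By a \emph{region} we mean a subset of $\mathfrak a$ defined by finitely many rational affine inequalities, strict or weak.

\begin{theorem}\label{finite}
For each $(\g,\theta)$, there is a finite family of triples $(\kappa_a,d_a,\Omega_a)$, with $\kappa_a\in P$, $d_a\in\Z_{\geq1}$ and $\Omega_a$ a region, which has the following property. For every $\lambda\in P_+$,
\[
K^\theta_\lambda(t)=\sum_{a_1\cdots a_k}t^{d_{a_1}+\cdots+d_{a_k}},
\]
where the sum is over the words whose partial sums $\mu_j=\kappa_{a_1}+\cdots+\kappa_{a_j}$ satisfy:
\begin{enumerate}
\item $\mu_k=\lambda$, and $\mu_{j-1}\in\Omega_{a_j}$ for all $j$;
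\item the steps $(\mu_{j-1},\mu_j,d_{a_j})$ form a convex path.
\end{enumerate}
Moreover, there is a constant $L$ such that Proposition~\ref{generic} determines the multiplicity of every step of these paths which starts at a weight $\mu$ with $\langle\mu,\alpha_i^\vee\rangle\geq L$ for all $i\in J$.
\end{theorem}

\begin{proof}
Consider the steps $e=(0,\nu,d)$ with $c(e)\neq0$ and slope $0<N\leq1$. By Lemma~\ref{bound}, $|\nu+\rho|^2-|\rho|^2=2Nd\leq4C$, so there are finitely many possible $\nu$. By Theorem~\ref{main}, $t^d$ occurs in the polynomial $K^\theta_\nu(t)$, so there are finitely many possible $d$. Therefore the first slope of a contributing path is bounded below by some $N_0>0$. By convexity, so are all its slopes. Lemma~\ref{bound} and \eqref{band} now show that the pairs $(\kappa,d)=(\nu-\mu,d)$ occurring in contributing paths form a finite set.

Call a function on $P$ \emph{polyhedral} if it is a finite integer combination of indicator functions of regions. Such functions are stable under sums, products and translations. Fix $(\kappa,d)$, and extend $\mu\mapsto S(\mu,\mu+\kappa,d)$ by zero where $\mu$ or $\mu+\kappa$ is not dominant. This function is polyhedral by \eqref{klimyk}. The slope of $(\mu,\mu+\kappa,d)$ is an affine function of $\mu$. By \eqref{band}, only finitely many sequences of increments and degrees occur in \eqref{HN}, and for each of them convexity is a polyhedral condition on $\mu$. So $\mu\mapsto\widehat S(\mu,\mu+\kappa,d)$ is polyhedral, by induction on $d$.

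For each pair $(\kappa,d)$ in the finite set above, consider the domain where $\mu$ and $\mu+\kappa$ are dominant and the slope is positive. It splits into finitely many regions $\Omega$, on each of which $c(\mu,\mu+\kappa,d)$ has a constant value $c\geq0$. List the triple $(\kappa,d,\Omega)$ exactly $c$ times. The formula is then Theorem~\ref{main}. Finally, the integers $k_i$ of Proposition~\ref{generic} depend only on $(\kappa,d)$, so we may take for $L$ their maximum.
\end{proof}

\section{Three applications}

\subsection{Symmetric pairs}
For $m=2$, the module $H$ is the coordinate ring of the nilpotent cone of $\g_1$. Moreover $K^\theta_\lambda(1)=\dim V(\lambda)^M$, where $M\subset G_0$ is the centralizer of a Cartan subspace \cite{KR}. So Theorems~\ref{main} and~\ref{finite} give a positive rule for the graded multiplicities on this cone, and for the $K$-types of the spherical principal series. The rule applies to all twelve exceptional symmetric pairs, including those attached to the split forms of $F_4$, $E_6$, $E_7$ and $E_8$.

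\subsection{Kronecker and plethysm coefficients}
The Lie algebra $E_6$ has an automorphism $\theta$ of order $3$ for which $G_0$ is a quotient of $SL_3^3$ and $\g_1=\C^3\otimes\C^3\otimes\C^3$. The basic invariants have degrees $6$, $9$ and $12$ \cite{Vin}.

\begin{corollary}
Let $\alpha,\beta,\gamma$ be partitions of $n$ with at most three parts, and let $\lambda$ be the highest weight of the dual of $V(\alpha)\otimes V(\beta)\otimes V(\gamma)$. The Kronecker coefficient $g(\alpha,\beta,\gamma)$ is the number of quadruples $(\pi,i,j,k)$, where $\pi$ is a word of Theorem~\ref{finite} for $\lambda$, the integers $i,j,k$ are nonnegative, and $\deg\pi+6i+9j+12k=n$.
\end{corollary}

\begin{proof}
By Schur--Weyl duality, $g(\alpha,\beta,\gamma)$ is the multiplicity of $V(\lambda)$ in the degree $n$ part of $\C[\g_1]=\C[\g_1]^{G_0}\otimes H$.
\end{proof}

In the same way, the $\theta$-groups on $\Lambda^3\C^9$ (in $E_8$) and on $\Lambda^4\C^8$ (in $E_7$) give positive rules for the plethysms $h_n[e_3]$ in nine variables and $h_n[e_4]$ in eight variables.

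\subsection{Nonzero weights}
In the adjoint case, the paths which do not start at $0$ also have a meaning.

\begin{corollary}
For $\theta=\mathrm{id}$, the Lusztig $t$-analogue $K_{\lambda,\mu}(t)$ is the sum in Theorem~\ref{main}, taken over the convex paths from $\mu$ to $\lambda$ with positive slopes.
\end{corollary}

\begin{proof}
Let $W_\mu(t)$ be the Poincar\'e polynomial of the stabilizer of $\mu$ in $W_0$. The orthogonality of the Hall--Littlewood polynomials (see \cite{NR}) gives
\[
S_{\kappa\lambda}=\sum_\mu K_{\kappa,\mu}(t)\,W_\mu(t)^{-1}\,K_{\lambda,\mu}(t).
\]
If $\lambda\neq\mu$ and $K_{\lambda,\mu}\neq0$, then $t$ divides $K_{\lambda,\mu}$ and $|\lambda+\rho|>|\mu+\rho|$. So we have written $S$ as the product of a matrix with slopes $\leq0$ and a matrix with slopes $>0$. By Lemma~\ref{unique}, $(S_{>0})_{\mu\lambda}=K_{\lambda,\mu}$. Now apply Theorem~\ref{local}.
\end{proof}

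\section{The multiplicities near the walls}

The natural next statement would be a counting rule for $c(e)$, uniform in $\g$ and $\theta$, which also holds near the walls. We have not obtained one. There the number $c(e)$ must be computed from Definition~\ref{defc} or from the recursion \eqref{HN}. For a fixed $\theta$ this is a finite task, by Theorem~\ref{finite}, but we have not compiled the lists in the exceptional types. In the classical series, the lists depend on the rank.

Such a rule must allow values greater than $1$. Let $\g$ be simply laced with highest root $\widetilde\alpha$, and take $\theta=\mathrm{id}$. Every nonzero dominant weight $\nu$ of the root lattice satisfies $|\nu+\rho|\geq|\widetilde\alpha+\rho|$. So the contributing paths from $0$ to $\widetilde\alpha$ have a single step, and $c(0,\widetilde\alpha,d)$ is the number of exponents of $\g$ equal to $d$. In type $D_4$, this gives $c(0,\widetilde\alpha,3)=2$.

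It would also be interesting to find, for $\g=\mathfrak{sp}_{2n}$ and $\theta=\mathrm{id}$, a bijection between the words of Theorem~\ref{finite} and the King tableaux of weight zero which sends the degree to the statistic of \cite{LL}.

\end{document}
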